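\documentclass[journal,10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\sgth}{\sigma_\theta^2}
\newcommand{\Pout}{\mathcal{P}_{D_0}}

\begin{document}

\title{Estimation Diversity in Distributed Sensing:\\
A Short Proof by Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The estimation diversity theorem of Cui, Xiao, Goldsmith, Luo, and Poor
is revisited. The theorem concerns $K$ sensors that share a fixed power
budget equally and forward noisy observations over orthogonal fading
channels. It gives the limiting distortion of the Best Linear Unbiased
Estimator (BLUE) and the exponential rate at which the outage
probability decays with $K$. A short and self-contained proof is
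presented. The moment generating function of the exact outage statistic
is restricted to the outage event, and it is shown that its monotonicity
bounds the outage probability from above, while its log-convexity
supplies the matching bound from below. No large deviation theorem is
quoted and no change of measure is made. Only a finite mean is required,
so that the second-moment hypothesis of the theorem and the regularity
conditions of its original proof are both removed.
\end{abstract}

\begin{IEEEkeywords}
Distributed estimation, estimation diversity, outage exponent,
H\"older's inequality.
\end{IEEEkeywords}

\section{Introduction}

Wireless Sensor Networks (WSNs) often have to estimate one physical
quantity from many noisy readings, which reach a fusion center over
fading links. The accuracy of the estimate then depends on the channel
state. A natural measure of reliability is the outage probability, that
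is, the probability that the distortion exceeds a given level.

This measure was analyzed by Cui \emph{et al.}~\cite{cui} for
amplify-and-forward transmission over orthogonal channels. Their main
result~\cite[Theorem~3.1]{cui} says that, when a fixed total power is
split equally, the distortion tends to a positive limit as sensors are
added, while the outage probability decays exponentially at an explicit
rate. Subsequent work has considered other regimes and models. The
diversity order for a fixed number of sensors, and the outage under a
fixed power per sensor, are studied in~\cite{bai}. Coherent multiple
access is treated in~\cite{wang}, and correlated measurements
in~\cite{ahmed}.

The proof in~\cite{cui} has three stages. The inverse distortion is
first approximated by a sample mean, with a quadratic error term. A
separate lemma then shows that the error does not affect the exponent.
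Finally, Cram\'er's theorem~\cite{cramer,chernoff} is quoted for the
sample mean. The last two stages assume exponential moments that are not
among the stated hypotheses. Moreover, the harder half of the problem,
the lower bound on the probability, lies inside the quoted theorem. That
bound is usually obtained by tilting the distribution and applying a
limit theorem under the tilted law~\cite[Section~2.2]{dz}. The short
proof of Cerf and Petit~\cite{cerf} uses instead superadditivity, a
duality identity, and the inversion of a Legendre transform.

It has long been known that a limiting cumulant generating function can
determine a tail exponent; see Sievers~\cite{sievers}, Plachky and
Steinebach~\cite{plachky}, and the G\"artner--Ellis
theorem~\cite[Section~2.3]{dz}. The arguments closest to ours are the
reverse Chernoff bounds of Theodosopoulos~\cite{theo} and of Zhang and
Zhou~\cite[Lemma~1]{zhang}. They isolate a window of values and discard
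the two tails outside it by comparison with exponential moments of lower
and higher order. We borrow the comparison with a lower order. In place
of the window we use H\"older's inequality, in the manner of the
Paley--Zygmund argument~\cite{pz}, which is also applied to exponential
moments in~\cite{zhang}. These devices are classical, and our
contribution is the proof assembled from them.

In this paper, we make no approximation of the distortion. For each $K$
the outage statistic is already a sum of independent terms, so its
moment generating function is a $K$th power, and bounded convergence
gives the limit of its $K$th root. Two elementary inequalities,
Eqs.~\eqref{eq:squeeze} and~\eqref{eq:holder}, then yield the exponent.
This one argument replaces all three stages above, including the proof
of Cram\'er's lower bound. Apart from calculus, we use only the
inequalities of H\"older and Jensen and the convergence theorems for
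expectations. The strong Law of Large Numbers (LLN) is needed only for
the limiting distortion.

Section~II recalls the model. Section~III states the theorem and
discusses its scope, and Section~IV concludes. The complete proof is
given in the two parts of the Appendix.

\section{System Model}

We adopt the model of~\cite{cui}. Sensor $k$ observes $\theta+n_k$,
scales it by $\sqrt{\alpha_k}$, and sends it over its own channel. The
fusion center receives
\[
y_k=\sqrt{\alpha_kg_k}\,(\theta+n_k)+n_{ck},\qquad k=1,\ldots,K.
\]
The signal $\theta$ and the noises $n_k$, $n_{ck}$ are uncorrelated and
have zero mean. Their variances $\sgth$, $\sigma_k^2$, $\xi^2$ are
positive and finite. Conditional on the gains and the variances, the
mean squared error of the BLUE is
\begin{equation}\label{eq:blue}
\Var[\hat\theta]=\left(\sum_{k=1}^K
\frac{\alpha_kg_k}{\sigma_k^2\alpha_kg_k+\xi^2}\right)^{-1},
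\end{equation}
with the convention $1/0=\infty$. The following notation is used
throughout.
\begin{itemize}
\item $\gamma_k:=\sgth/\sigma_k^2\in(0,\infty)$: Observation Signal to
Noise Ratio (SNR);
\item $s_k:=g_k/\xi^2\in[0,\infty)$: Channel SNR;
\item $\eta_k:=s_k/(1+\gamma_k^{-1})$: Figure of merit of sensor $k$,
with $\eta$ a generic copy;
\item $P_{tot}\in(0,\infty)$: Total transmit power.
\end{itemize}
As in~\cite{cui}, the sensors are statistically independent and alike,
meaning that the pairs $(\gamma_k,s_k)$ are i.i.d.\ over $k$. The two
entries of a pair may depend on each other.

\section{Equal-Power Allocation: Estimation Diversity}

Under equal-power allocation we have
$\alpha_k(\sgth+\sigma_k^2)=P_{tot}/K$, and Eq.~\eqref{eq:blue} becomes
\begin{equation}\label{eq:mse}
\Var[\hat\theta]=\frac{\sgth}{P_{tot}}
\left(\frac1K\sum_{k=1}^K\eta_{k,K}\right)^{-1},
\end{equation}
where
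\[
\eta_{k,K}:=\frac{\eta_k}{1+P_{tot}\eta_k/(K\gamma_k)}.
\]
The proof uses only three properties of these terms:
\begin{itemize}
\item For fixed $K$, they are i.i.d.\ over $k$;
\item For fixed $k$, we have $0\le\eta_{k,K}\uparrow\eta_k$ as
$K\to\infty$;
\item If $\eta_k>0$, then $\eta_{k,K}<\eta_k$.
\end{itemize}

For a threshold $D_0\in(0,\infty)$, let
$\Pout:=\Prob\{\Var[\hat\theta]>D_0\}$ be the outage probability. The
question is: \emph{With $P_{tot}$ held fixed, where does the distortion
settle as $K$ grows, and how fast does $\Pout$ vanish for thresholds
above that level?} The answer is Theorem~3.1 of~\cite{cui}, which we
state without its hypothesis $E[\gamma_k^{-1}s_k^2]<\infty$.

\vspace{2mm}
\begin{theorem}\label{thm:main}
Let the pairs $(\gamma_k,s_k)$ be i.i.d.\ with $E[\eta]<\infty$. Then,
almost surely,
\begin{equation}\label{eq:dinf}
\lim_{K\to\infty}\Var[\hat\theta]
=D_\infty:=\frac{\sgth}{P_{tot}E[\eta]}.
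\end{equation}
For every $D_0>D_\infty$, with $a:=\sgth/(D_0P_{tot})$,
\begin{equation}\label{eq:exponent}
\lim_{K\to\infty}-\frac1K\log\Pout=I_\eta(a)\in(0,\infty],
\end{equation}
where
\[
I_\eta(a):=\sup_{\lambda\in\mathbb{R}}
\left(\lambda a-\log E[e^{\lambda\eta}]\right).
\]
\end{theorem}
\vspace{2mm}

Eq.~\eqref{eq:dinf} is proved in Appendix~A, and
Eq.~\eqref{eq:exponent} in Appendix~B. No condition is placed on the
moment generating function of $\eta$, and $a$ may lie at or below the
lower end of the support of $\eta$.

\vspace{2mm}
\begin{remark}
Eq.~\eqref{eq:exponent} is the relation $-\log\Pout\sim KI_\eta(a)$
of~\cite{cui}. The alternative notation $\Pout\sim\exp(-KI_\eta(a))$
used there has to be read in this logarithmic sense, since a polynomial
prefactor is generally present (cf.~\cite{br}). For instance, let
$\gamma_k=P_{tot}=1$ and $a=1/4$, and let $\eta$ be uniform on
$\{0,1\}$. An outage occurs exactly when $\sum_k\eta_k\le K/4$. For $K$
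divisible by $4$, a geometric series and Stirling's formula give
\[
\Pout\le\frac32\,2^{-K}\binom{K}{K/4}=O(K^{-1/2})\,e^{-KI_\eta(a)}.
\]
For $D_0<D_\infty$, Eq.~\eqref{eq:dinf} gives $\Pout\to1$. A footnote
in~\cite{cui} asserts this also for $D_0=D_\infty$, but the same example
with $a=1/2$ has $\Pout\to1/2$.
\end{remark}
\vspace{2mm}

To illustrate the theorem, take the Rayleigh fading example
of~\cite{cui}, where $\gamma_k=1$ and $\eta$ is exponential with mean
$\delta^2$. For $a<\delta^2$ the supremum is attained at
$\lambda=1/\delta^2-1/a$, and
\[
I_\eta(a)=\frac{a}{\delta^2}-\log\frac{a}{\delta^2}-1,
\]
in agreement with~\cite{cui}. The error lemma
in~\cite[Appendix~B]{cui} requires $\gamma_k^{-1}s_k^2=4\eta_k^2$ to
have a finite moment generating function near the origin, and this fails
here. Theorem~\ref{thm:main} therefore also supplies the justification
for this example.

\section{Conclusions}

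We have proved the estimation diversity theorem from first principles,
assuming only that the figure of merit of a sensor has a finite mean.
The limiting distortion follows from the monotonicity of the individual
terms in $K$. Both bounds on the outage exponent follow from the shape
of a single function, the logarithmic moment generating function
restricted to the outage event, which is nondecreasing and convex.

\section*{Appendix}
\setcounter{subsection}{0}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{B.\arabic{lemma}}

\subsection{Derivation of the Limiting Distortion}

Fix $m\ge1$. For all $K\ge m$, monotonicity gives
\[
\frac1K\sum_{k=1}^K\eta_{k,m}\le\frac1K\sum_{k=1}^K\eta_{k,K}
\le\frac1K\sum_{k=1}^K\eta_k .
\]
By the strong LLN, almost surely and for all $m$ at once, the outer
averages tend to $E[\eta_{1,m}]$ and $E[\eta]$. By monotone convergence,
$E[\eta_{1,m}]\uparrow E[\eta]$ as $m\to\infty$. Hence the middle
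average tends to $E[\eta]$ almost surely, and Eq.~\eqref{eq:mse} gives
Eq.~\eqref{eq:dinf}. \hfill$\blacksquare$

\subsection{Proof of the Outage Exponent}

We begin with a lemma. Statements of this type go back
to~\cite{sievers,plachky}, and we prove the one we need in full.

\vspace{2mm}
\begin{lemma}\label{lem:convex}
Let $Z_1,Z_2,\ldots$ be real random variables, and let
$p_K:=\Prob\{Z_K>0\}$. Assume that, for each $t\ge0$,
\[
\Lambda_K(t):=\frac1K\log E[e^{tZ_K}]
\]
is finite and tends to a finite limit $\Lambda(t)$.
\begin{enumerate}
\item[(i)] We have
$\limsup_K\frac1K\log p_K\le\inf_{t\ge0}\Lambda(t)$.
\item[(ii)] If $\tau>0$ satisfies $\Lambda'(\tau)=0$ and
$\Lambda(t)>\Lambda(\tau)$ for all $t>\tau$, then
$\liminf_K\frac1K\log p_K\ge\Lambda(\tau)$.
\end{enumerate}
\end{lemma}
\vspace{2mm}

\emph{Proof:} Define
\[
L_K(t):=\frac1K\log E\left[e^{tZ_K}\mathbf{1}_{\{Z_K>0\}}\right],
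\]
so that $L_K(0)=\frac1K\log p_K$. Part~(i) is Chernoff's bound
$L_K(0)\le L_K(t)\le\Lambda_K(t)$.

For part~(ii), let $t>\tau$. On the event $\{Z_K\le0\}$ we have
$e^{tZ_K}\le e^{\tau Z_K}$, and so
\begin{equation}\label{eq:squeeze}
e^{K\Lambda_K(t)}-e^{K\Lambda_K(\tau)}\le e^{KL_K(t)}
\le e^{K\Lambda_K(t)}.
\end{equation}
Since $\Lambda(\tau)<\Lambda(t)$, the subtracted term is at most
$\frac12e^{K\Lambda_K(t)}$ for large $K$. Thus $p_K>0$ for large $K$,
and $L_K(t)\to\Lambda(t)$ for every $t>\tau$.

By H\"older's inequality $L_K$ is convex. Hence, for $\tau<t<u$,
\begin{equation}\label{eq:holder}
L_K(0)\ge L_K(t)-t\,\frac{L_K(u)-L_K(t)}{u-t}.
\end{equation}
Let $K\to\infty$, then $t\downarrow\tau$, and then $u\downarrow\tau$.
The right-hand side tends to
$\Lambda(\tau)-\tau\Lambda'(\tau)=\Lambda(\tau)$.
\hfill$\blacksquare$

\vspace{2mm}
We now prove Eq.~\eqref{eq:exponent}. The condition $D_0>D_\infty$ means
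that $0<a<E[\eta]$. Put
\[
Z_K:=\sum_{k=1}^K(a-\eta_{k,K}),
\]
so that $p_K=\Pout$ by Eq.~\eqref{eq:mse}. For $t\ge0$, independence and
bounded convergence (with bound $e^{ta}$) give
\[
\Lambda_K(t)=\log E[e^{t(a-\eta_{1,K})}]\;\to\;
\Lambda(t)=\log E[e^{t(a-\eta)}].
\]
Since $E[\eta]<\infty$, we may differentiate under the expectation. Thus
$\Lambda$ is differentiable on $[0,\infty)$, with $\Lambda(0)=0$ and
right derivative $\Lambda'(0)=a-E[\eta]<0$.

In the definition of $I_\eta(a)$, a value $\lambda=-t\le0$ contributes
$-\Lambda(t)$. By Jensen's inequality, a value $\lambda>0$ contributes
at most $\lambda(a-E[\eta])<0$. Therefore
\[
-I_\eta(a)=\inf_{t\ge0}\Lambda(t)<0 .
\]
In view of Lemma~\ref{lem:convex}(i), it remains to show that
$\liminf_K\frac1K\log\Pout\ge\inf_{t\ge0}\Lambda(t)$.
\begin{itemize}
\item Suppose $\Prob\{\eta<a\}>0$. Then $\Lambda(t)\to\infty$ as
$t\to\infty$, so $\Lambda$ has a largest minimizer $\tau$. We have
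$\tau>0$ because $\inf\Lambda<\Lambda(0)$. Hence $\Lambda'(\tau)=0$, and
Lemma~\ref{lem:convex}(ii) applies.

\item Suppose $\Prob\{\eta<a\}=0$. By bounded convergence,
$e^{\Lambda(t)}\downarrow\Prob\{\eta=a\}$ as $t\to\infty$. If
$\eta_1=\cdots=\eta_K=a$, then every $\eta_{k,K}<a$ and an outage
occurs. Hence
\[
\frac1K\log\Pout\ge\log\Prob\{\eta=a\}=\inf_{t\ge0}\Lambda(t),
\]
where $\log0=-\infty$.
\end{itemize}
This proves Eq.~\eqref{eq:exponent}, and with it
Theorem~\ref{thm:main}. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{cui}
S.~Cui, J.-J.~Xiao, A.~J.~Goldsmith, Z.-Q.~Luo, and H.~V.~Poor,
``Estimation diversity and energy efficiency in distributed sensing,''
\emph{IEEE Trans. Signal Process.}, vol.~55, 2007, arXiv:0704.3405.

\bibitem{bai}
K.~Bai, H.~\c{S}enol, and C.~Tepedelenlio\u{g}lu, ``Outage scaling laws
and diversity for distributed estimation over parallel fading
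channels,'' \emph{IEEE Trans. Signal Process.}, vol.~57, 2009,
doi:10.1109/TSP.2009.2020015.

\bibitem{wang}
C.-H.~Wang, A.~S.~Leong, and S.~Dey, ``On diversity orders of distortion
outage for coherent multi-access channels,'' in \emph{Proc. IEEE Int.
Symp. Inf. Theory}, 2011.

\bibitem{ahmed}
M.~F.~A.~Ahmed, T.~Y.~Al-Naffouri, and M.-S.~Alouini, ``On the effect of
correlated measurements on the performance of distributed estimation,''
arXiv:1304.7457, 2013.

\bibitem{cramer}
H.~Cram\'er, ``Sur un nouveau th\'eor\`eme-limite de la th\'eorie des
probabilit\'es,'' \emph{Actualit\'es Sci. Indust.}, no.~736, pp.~5--23,
1938.

\bibitem{chernoff}
H.~Chernoff, ``A measure of asymptotic efficiency for tests of a
hypothesis based on the sum of observations,'' \emph{Ann. Math.
Statist.}, vol.~23, pp.~493--507, 1952.

\bibitem{dz}
A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and
Applications}, 2nd~ed. New York: Springer, 1998.

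\bibitem{cerf}
R.~Cerf and P.~Petit, ``A short proof of Cram\'er's theorem in
$\mathbb{R}$,'' arXiv:1002.3496, 2010.

\bibitem{sievers}
G.~L.~Sievers, ``On the probability of large deviations and exact
slopes,'' \emph{Ann. Math. Statist.}, vol.~40, pp.~1908--1921, 1969.

\bibitem{plachky}
D.~Plachky and J.~Steinebach, ``A theorem about probabilities of large
deviations with an application to queuing theory,'' \emph{Period. Math.
Hungar.}, vol.~6, pp.~343--345, 1975.

\bibitem{theo}
T.~Theodosopoulos, ``A reversion of the Chernoff bound,''
arXiv:math/0501360, 2005.

\bibitem{zhang}
A.~R.~Zhang and Y.~Zhou, ``On the non-asymptotic and sharp lower tail
bounds of random variables,'' arXiv:1810.09006, 2018.

\bibitem{pz}
R.~E.~A.~C.~Paley and A.~Zygmund, ``A note on analytic functions in the
unit circle,'' \emph{Proc. Cambridge Philos. Soc.}, vol.~28,
pp.~266--272, 1932.

\bibitem{br}
R.~R.~Bahadur and R.~Ranga~Rao, ``On deviations of the sample mean,''
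\emph{Ann. Math. Statist.}, vol.~31, pp.~1015--1027, 1960.

\end{thebibliography}

\end{document}
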